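\documentclass[abstract,headings=normal]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Why are the corner equations of the ABS list consistent?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boll, Petrera and Suris proved that the Lagrangian 2-forms of the ABS list have consistent corner equations and are closed on their solutions. Their argument rests on two earlier theorems: the 3D consistency of the quad-equations, and the closure relation on solutions of the quad-equations. We give a short proof which uses neither. The action of a cube splits into four summands, attached to alternate faces of an octahedron, and consistency follows by differentiating this identity three times. The action is then constant on solutions, and the constant vanishes because the action is odd under the central symmetry of the octahedron. The proof covers the whole list, including Q4, and takes the multivaluedness of the Lagrangians into account.
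\end{abstract}

\section{Introduction}

A quad-equation is regarded as integrable if it can be imposed consistently on all faces of a cube \cite{BS1,N}. The classification based on this principle produced the ABS list \cite{ABS}. Lobb and Nijhoff \cite{LN} found a variational counterpart of the principle: an ABS equation comes with a discrete 2-form $\cL$ which is closed on its solutions. Bobenko and Suris \cite{BS2} extended this to the whole list.

The Euler-Lagrange equations of $\cL$ are weaker than the quad-equations. Boll, Petrera and Suris \cite{BPS} showed that on every quad-surface they are assembled from \emph{corner equations}, of which there are six per cube. The main theorem of \cite{BPS} states that these six equations have rank 2, and that $\cL$ is closed on all their solutions. Our goal is a simpler proof of this theorem, starting from the formulas for the Lagrangians.

In Section \ref{sect: motiv} we compare the argument with earlier ones. Section \ref{sect: forms} introduces the 2-forms and recalls, with proof, their three-leg property. Consistency is proved in Section \ref{sect: consist}, and closedness in Section \ref{sect: closed}.

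\section{Motivation}
\label{sect: motiv}

The existing proofs suggest two questions.
\smallskip

{\em Problem 1. Is 3D consistency needed for the consistency of corner equations?}

\noindent
In \cite{BPS}, one adds an auxiliary field, completes the data to a solution of the quad-equations on a cube, and reads off the corner equations from the six faces. The completion requires 3D consistency, for which the shortest proof we know is \cite[Proposition 2]{AS}. The alternative proofs in \cite{BPS,BPS2} go through polynomial identities and octahedron relations.

We keep the auxiliary field of \cite{BPS} but do without the cube. Our tool, identity \eqref{eq: split}, is implicit in the first proof of the closure relation in \cite{BS2}, where it serves to add up four values on a given solution. Our observation is that its derivatives already prove consistency. Re-centering a tetrahedron equation, which is part of this argument, is an idea used in \cite{AS,BPS2}.
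\medskip

{\em Problem 2. Why is the constant value of the action equal to zero?}

\noindent
In \cite{BPS} this value is taken from \cite{LN,BS2}. It has been computed with dilogarithm identities \cite{LN}, by differentiation with respect to the parameters \cite{BS2,XNL}, and, following a suggestion of Zuev, by evaluation on centrally symmetric solutions \cite{BS2}. We use the central symmetry itself instead of its fixed points; that the action is odd is also visible in the notation of \cite{RV2}. Thus no symmetric solution has to be constructed. This matters: for Q1$_{\delta=0}$, symmetric fields reduce a corner equation to $(\alpha_2+\alpha_3-\alpha_1)(x_2-x_3)=0$, so for generic parameters they lie where the action is singular.

The Lagrangians are multivalued, which is not discussed in \cite{BPS}. Richardson and Vermeeren \cite{RV1} showed that the closure relation can fail for principal branches. For all equations except Q4, they restored it by adding integer multiples of $2\pi\ii$ times the fields and the parameters (cf.\ \cite{K}), up to multiples of $4\pi^2$ for H3, A2 and Q3. We understand closedness in this way, and borrow from \cite{RV1} the idea of fixing integers by deformation to a degenerate case.

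\section{Three-point 2-forms of the ABS list}
\label{sect: forms}

Let $\sigma(t)$ be the Weierstrass function, $\sinh t$ or $t$, let $\Omega$ be its set of zeros, and put
\[
G(t)=\int_0^t\log\sigma(s)\,ds,\qquad K(t;\alpha)=G(t+\alpha)-G(t-\alpha).
\]
We write the complex fields as $x=f(X)$, $u=f(U)$, etc. The 2-forms are
\[
\cL_{ij}=L(X,X_i;\alpha_i)-L(X,X_j;\alpha_j)-\Lambda(X_i,X_j;\alpha_i-\alpha_j),
\]
with the following data.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllll}
 & $\sigma(t)$ & $f(X)$ & $L(X,U;\alpha)$ & $\Lambda(X,U;\alpha)$\\ \hline
Q4 & Weierstrass & $\wp(X)$ & $K(X-U;\alpha)+K(X+U;\alpha)$ & $L$\\
Q3$_{\delta=1}$ & $\sinh t$ & $\cosh 2X$ & $K(X-U;\alpha)+K(X+U;\alpha)$ & $L$\\
Q2 & $t$ & $X^2$ & $K(X-U;\alpha)+K(X+U;\alpha)$ & $L$\\
Q3$_{\delta=0}$ & $\sinh t$ & $e^{2X}$ & $K(X-U;\alpha)$ & $L$\\
Q1$_{\delta=1}$ & $t$ & $X$ & $K(X-U;\alpha)$ & $L$\\
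Q1$_{\delta=0}$ & $t$ & $X$ & $\alpha\log\big((X-U)^2\big)$ & $L$\\
H3$_{\delta=1}$ & $\sinh t$ & $e^{2X}$ & $G(X+U+\alpha)+\frac12(X+U-\alpha)^2$ & $K(X-U;\alpha)$\\
H3$_{\delta=0}$ & $\sinh t$ & $e^{2X}$ & $(X+U)^2$ & $K(X-U;\alpha)$\\
H2 & $t$ & $X$ & $G(X+U+\alpha)$ & $K(X-U;\alpha)$\\
H1 & $t$ & $X$ & $(X+U)^2$ & $\alpha\log\big((X-U)^2\big)$
\end{tabular}
\end{center}
These are the Lagrangians of \cite{LN,BS2}, up to affine changes of $X$ and $\alpha$, an overall factor, and terms which cancel from $d\cL$. The cases A1 and A2 turn into Q1 and Q3$_{\delta=0}$ under $X\mapsto-X$ at every other lattice site, so they need no separate treatment. Note that \emph{$\Lambda$ is always the function $L$ of an equation of type Q}. To exclude degenerate equations, we assume $\sigma(2a)\ne0$ for every value $a$ of the parameter in $\Lambda$ and, for type Q, in $L$.

Write $F\equiv F'$ if $F-F'=2\pi\ii(\ell+\omega)$, where $\ell$ is an integer combination of the variables $X$ and the parameters $\alpha$, and $\omega\in\Omega$. Any two branches of $G$ differ by $2\pi\ii(nt+\omega)$, and $G(-t)=-G(t)-\pi\ii t$ up to such terms. Therefore, in the sense of $\equiv$, the functions $L$ and $\Lambda$ are well defined and symmetric in the fields, and $\Lambda$ is odd in the parameter.

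As in \cite[Section 5]{BPS} and \cite{BPS2}, an equation $\partial F/\partial X=0$ is read in exponentiated form, i.e., modulo $2\pi\ii$. The exceptions are Q1$_{\delta=0}$ and H1, where the derivatives are single-valued and the equation is read literally. A function is \emph{critical} if these equations hold for all its fields. The derivatives $\partial L/\partial X$ and $\partial\Lambda/\partial X$, exponentiated according to the same rule, are called \emph{legs}.

\begin{definition} {\bf (Regular fields)}
Fields are \emph{regular} for a sum of terms $L$, $\Lambda$ if no argument of a logarithm in the sum or in its first derivatives vanishes, and $f'\ne0,\infty$ at each field.
\end{definition}

From the table, with the help of the formula
\begin{equation}\label{eq: add}
\sigma(A+U)\sigma(A-U)=\sigma(A)^2\sigma(U)^2\big(\wp(U)-\wp(A)\big)
\end{equation}
and its degenerations, one sees:
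\begin{itemize}
\item[(F)] if $f'(X)\neq 0,\infty$, then each leg at $X$ is a non-constant fractional-linear function of its other field $u$.
\end{itemize}

Following \cite{BS2}, consider the function of four fields
\begin{align*}
\Theta(X,U,Y,V;\alpha,\beta)={}&L(X,U;\alpha)+L(Y,V;\alpha)-L(X,V;\beta)-L(Y,U;\beta)\\
&-\Lambda(X,Y;\alpha-\beta)-\Lambda(U,V;\alpha-\beta).
\end{align*}
For type Q, put $(U_1,U_2,U_3)=(U,V,Y)$ and $(a_1,a_2,a_3)=(\alpha,-\beta,\beta-\alpha)$. Then
\begin{equation}\label{eq: Theta Q}
\Theta\equiv\sum\big(L(X,U_i;a_i)+L(U_j,U_k;a_i)\big),\qquad a_1+a_2+a_3=0.
\end{equation}
Here and below, unmarked sums run over the cyclic permutations $(i,j,k)$ of $(1,2,3)$.

The following lemma is the three-leg property of \cite{ABS}, which underlies the definition of the 2-forms. We prove it for completeness.

\begin{lemma}\label{lem: 3leg}
If one of the four partial derivatives of $\Theta$ vanishes at regular fields, then $\Theta$ is critical.
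\end{lemma}
\begin{proof}
The function $\Theta$ is invariant under the three double transpositions of its fields. So it suffices to write $\partial\Theta/\partial X=0$ as $Q=0$ with an equally invariant $Q$. Except in the first three rows of the table, clearing denominators gives such a $Q$ at once:
\begin{align*}
\text{Q1:}&\quad \textstyle\sum a_i(xu_i+u_ju_k)+\delta a_1a_2a_3,\\
\text{Q3}_{\delta=0}\text{:}&\quad \textstyle\sum \sinh(2a_i)(xu_i+u_ju_k),\\
\text{H1:}&\quad (x-y)(u-v)-(\alpha-\beta),\\
\text{H2:}&\quad (x-y)(u-v)-(\alpha-\beta)(x+u+y+v+\alpha+\beta),\\
\text{H3:}&\quad e^{-2\alpha}(xu+yv)-e^{-2\beta}(xv+yu)-\delta(e^{-4\alpha}-e^{-4\beta}).
\end{align*}
In the first three rows, take
\[
Q(X,U_1,U_2,U_3)=\frac{P_+-P_-}{\sigma(2X)},\qquad
P_\pm=\prod_{i=1}^3\sigma(X\pm a_i+U_i)\,\sigma(X\pm a_i-U_i).
\]
It is enough to prove invariance for Q4, since the other two cases are its limits. In each variable $W$, the function $Q/\sigma(W)^2$ is affine in $\wp(W)$. For $W=U_i$ this is \eqref{eq: add}. For $W=X$, note that $(P_+-P_-)/\sigma(X)^6$ is odd and elliptic, with poles only in $\Omega$ and of order at most 5. Hence it is $\wp'(X)=-\sigma(2X)/\sigma(X)^4$ times an affine function of $\wp(X)$.

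For $U_1=X+a_1$, both $Q(X,U_1,U_2,U_3)$ and $Q(U_1,X,U_3,U_2)$ are equal to
\[
\sigma(2a_1)\prod_{i=2,3}\sigma(X-a_i+U_i)\,\sigma(X-a_i-U_i).
\]
If their difference were not identically zero, $\wp(X+a_1)$ would be a fractional-linear function of $\wp(X)$, hence even in $X$. This contradicts $\sigma(2a_1)\neq0$. The other two double transpositions follow by permuting the indices.
\end{proof}

\section{Consistency of the system of corner equations}
\label{sect: consist}

The action $S=d\cL$ of an elementary cube is
\begin{equation}\label{eq: S}
S=\sum\Big(L(X_i,X_{ij};\alpha_j)-L(X_j,X_{ij};\alpha_i)
+\Lambda(X_i,X_j;\alpha_i-\alpha_j)-\Lambda(X_{jk},X_{ki};\alpha_i-\alpha_j)\Big).
\end{equation}
Its six fields sit at the vertices of an octahedron, with $x_i$ opposite to $x_{jk}$, and its twelve terms sit on the edges. The \emph{corner equation} $(E_v)$ at a vertex $v$ is $\partial S/\partial V=0$. The system is called \emph{consistent} if exactly two of its six equations are independent \cite{BPS}.

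To state closedness independently of branches, put
\[
S^*=S-\sum_v V\,\frac{\partial S}{\partial V},\qquad
\Gamma=2\pi\ii\,(\bbZ\alpha_1+\bbZ\alpha_2+\bbZ\alpha_3+\Omega).
\]
A change of branches changes $S^*$ by an element of $\Gamma$. On a solution, $S^*=S$ for any branches for which the corner equations hold literally, and not just modulo $2\pi\ii$. We can now state the theorem of \cite{BPS}.

\begin{theorem}\label{th: main}
For every 2-form $\cL$ of the ABS list, the following holds at regular fields.
\begin{itemize}
\item[(a)] The system of corner equations is consistent: any two equations at adjacent vertices are independent and imply the other four.
\item[(b)] The 2-form $\cL$ is closed on solutions of the corner equations: $S^*=0$ modulo $\Gamma$.
\end{itemize}
\end{theorem}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1]
\coordinate (a) at (90:2);   \coordinate (b) at (210:2);  \coordinate (c) at (330:2);
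\coordinate (p) at (30:0.55); \coordinate (q) at (150:0.55); \coordinate (r) at (270:0.55);
\fill[gray!25] (-2.7,-1.6) rectangle (2.7,2.6);
\filldraw[fill=white] (a)--(b)--(c)--cycle;
\filldraw[fill=gray!25] (p)--(q)--(a)--cycle;
\filldraw[fill=gray!25] (q)--(r)--(b)--cycle;
\filldraw[fill=gray!25] (r)--(p)--(c)--cycle;
\foreach \n in {a,b,c,p,q,r} \fill (\n) circle (1.5pt);
\node at (90:2.3) {$x_{12}$}; \node at (210:2.4) {$x_{23}$}; \node at (330:2.4) {$x_{31}$};
\node at (30:0.8) {\scriptsize $x_1$}; \node at (150:0.8) {\scriptsize $x_2$}; \node at (270:0.8) {\scriptsize $x_3$};
\end{tikzpicture}
\caption{The octahedron with four shaded faces, one of them the outer face}
\label{fig: oct}
\end{figure}

Shade alternate faces of the octahedron as in Fig.~\ref{fig: oct}. Each edge lies in one shaded face, and each vertex lies in two. Take an auxiliary field $z=f(Z)$, and attach to the shaded faces the functions
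\begin{align*}
\Theta_{ij}&=\Theta(Z,X_i,X_{ij},X_j;\alpha_i,\alpha_j),\qquad ij=12,\,23,\,31,\\
\Theta_0&=\sum\big(\Lambda(Z,X_{ij};\alpha_i-\alpha_j)+\Lambda(X_{jk},X_{ki};\alpha_i-\alpha_j)\big).
\end{align*}
Since $\Theta_0$ has the form \eqref{eq: Theta Q}, Lemma \ref{lem: 3leg} applies to all four. In their sum, the terms containing $Z$ cancel in pairs, and the remaining ones are those of \eqref{eq: S} with opposite signs. Thus, for arbitrary values of all seven fields,
\begin{equation}\label{eq: split}
-S\equiv\Theta_{12}+\Theta_{23}+\Theta_{31}+\Theta_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th: main}(a)]
Let $v,w$ be adjacent, let $vwt$ be their shaded face, and let bars denote opposite vertices. Equation $(E_v)$ does not contain $\bar v$ and, by (F), determines $\bar w$. Likewise, $(E_w)$ does not contain $\bar w$ and determines $\bar v$. So these two equations are independent, and $v,w,t,\bar t$ are local coordinates on their common solutions. By continuity we may take these coordinates generic.

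Let $\Theta$ be the summand of \eqref{eq: split} attached to $vwt$, and define $z$ by $\partial\Theta/\partial V=0$. By (F), $z$ varies with each of $w$ and $t$ and does not depend on $\bar t$, while $\bar v$ and $\bar w$ vary with $\bar t$. Hence generic fields are regular for all four summands. By Lemma \ref{lem: 3leg}, $\Theta$ is critical. Now differentiate \eqref{eq: split} three times, applying the lemma each time.
\begin{itemize}
\item Only one other summand contains $V$. By $(E_v)$, its derivative with respect to $V$ vanishes, so it is critical.
\item In the same way, $(E_w)$ shows that a third summand is critical.
\item Since $S$ does not contain $Z$, the derivative of the fourth summand with respect to $Z$ vanishes, so it is critical too.
\end{itemize}
Therefore $S$ is critical, i.e., all six corner equations hold.
\end{proof}

{\bf Remark.} This covers every choice of four initial fields. If the two missing fields are adjacent, say $\bar v$ and $\bar w$, one finds them from $(E_w)$ and $(E_v)$. If they are opposite, say $v$ and $\bar v$, one solves $(E_v)$ for $v$ and then $(E_w)$ for $\bar v$.

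\section{Closedness on solutions of the corner equations}
\label{sect: closed}

The proof of (b) consists of Steps 1 and 2 below. The next lemma and Step 3 are needed only because of multivaluedness.

\begin{lemma}\label{lem: deck}
On solutions, $S^*$ modulo $\Gamma$ does not depend on the choice of $X\in f^{-1}(x)$ at any vertex.
\end{lemma}
\begin{proof}
In the first three rows of the table, $X\mapsto-X$ preserves $L$ in the sense of $\equiv$. It remains to consider $X\mapsto X+\omega$ with $\omega\in\Omega$. We have $G(t+\omega)\equiv G(t)+q(t)$, where $q$ is a polynomial of degree at most 2, and at most 1 for $\sinh$.

For type Q, a term with parameter $a$ therefore changes by $a\,\kappa(X)$, where $\kappa=4q'$ or $\kappa=2q'$. The signed parameters of the four terms of \eqref{eq: S} at any vertex add up to zero, so these changes cancel. For H3, up to $\equiv$, the function $\Lambda$ is unchanged and $L$ changes by a constant independent of $\alpha$. This constant cancels between the two terms $L$ at the vertex.

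So $S$ is preserved in the sense of $\equiv$. The additional change $-\omega\,\partial S/\partial X$ of $S^*$ lies in $2\pi\ii\,\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}(b)]
\emph{Step 1: $S^*$ is constant.} Given $(Z,X_1,X_2,X_3)\in\bbC^4$, determine $x_{ij}$ from $\partial\Theta_{ij}/\partial Z=0$. By (F), $x_{ij}$ varies with both $x_i$ and $x_j$, so the fields are regular outside a proper analytic subset of $\bbC^4$. Three summands of \eqref{eq: split} are critical, so, as above, the corner equations hold. By the proof of (a), this connected family is dense among the regular solutions. On solutions the derivatives $\partial S/\partial V$ are locally constant, whence
\[
dS^*=-\sum_v V\,d\Big(\frac{\partial S}{\partial V}\Big)=0.
\]
So $S^*$ has one and the same value $c\in\bbC/\Gamma$ at all regular solutions.
\smallskip

\emph{Step 2: $c=-c$.} By \eqref{eq: S} and the symmetry of $L$ and $\Lambda$, the central symmetry $X_i\leftrightarrow X_{jk}$ changes the sign of $S$. Hence it maps regular solutions to regular solutions, and it changes the sign of $S^*$. Thus $2S^*\in\Gamma$.
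\smallskip

\emph{Step 3: division by 2.} In the family of Step 1, let the parameters vary as well. It is then defined on the complement of a proper analytic subset of $\bbC^7$. By Step 2 and countability, a branch of $S^*$ satisfies
\[
S^*=\pi\ii\,(n_1\alpha_1+n_2\alpha_2+n_3\alpha_3+\omega)
\]
identically, with fixed $n_i\in\bbZ$ and $\omega\in\Omega$.

The family extends to generic points with $\alpha_2=\alpha_3$. Indeed, after clearing denominators, the equation for $x_{23}$ is linear and reduces there to $x_{23}=z$, and the fields stay regular for $S$. At these points the two terms of \eqref{eq: S} with parameter $\alpha_2-\alpha_3$ drop out, so we may continue to $X_2=X_3$. Then $x_{12}=x_{31}$, and by Lemma \ref{lem: deck} we may take $X_{12}=X_{31}$. The other ten terms now cancel in pairs, so $S^*\in\Gamma$. As $\alpha_1,\alpha_2$ are generic, $n_1$ is even and $\omega\in2\Omega$. By symmetry, $n_2$ and $n_3$ are even too. Hence $c=0$.
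\end{proof}

{\bf Remark.} For Q1, Q2, A1, H1 and H2 we have $\Omega=\{0\}$. With real $X$ and $\alpha$, the real-valued 2-form built from $\log|\cdot|$ is the real part of ours. Both $\Gamma$ and $S-S^*$ are then purely imaginary on solutions, so this 2-form is closed exactly, already by Step 2.

\section{Conclusions}

Both parts of the theorem come from the geometry of the octahedron: consistency from its four alternate faces, and closedness from its central symmetry. The quad-equations enter only through Lemma \ref{lem: 3leg}, which concerns a single quadrilateral. No derivatives with respect to the parameters, biquadratic polynomials or octahedron relations are needed. The argument also gives the closure relation with control of the branches for Q4, a case not treated in \cite{RV1}.

It would be interesting to see whether splittings like \eqref{eq: split} exist for asymmetric systems of quad-equations and for three-dimensional pluri-Lagrangian systems.

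\end{document}
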